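# Higher-genus mirror symmetry for the elliptic curve by interpolation over closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Si Li proved that the stationary correlators of quantum BCOV theory on an elliptic curve are almost holomorphic modular forms, and that their holomorphic limits are the stationary Gromov–Witten series of the mirror curve. We prove this directly from the axioms of a quantization. The correlator is one value of a binary form on $H^1(E,\mathbb C)$. We compute this form at the classes of all simple closed geodesics, where the insertions can be kept disjoint, and then interpolate. No singular Feynman integral and no obstruction theory is needed.

## 1. Introduction

For $\tau$ in the upper half-plane put
$$\Lambda=\mathbb Z+\tau\mathbb Z,\qquad E=\mathbb C/\Lambda,\qquad q=e^{2\pi i\tau},\qquad y=\operatorname{Im}\tau,\qquad Y=\frac1{4\pi y}.$$
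Let $\check\omega$ be the constant polyvector field of type $(1,1)$ with trace $1$. Quantizations of BCOV theory [BCOV] are meant in the sense of Costello–Li [CL], and are recalled in §2.

**Theorem.** *For each $\tau$, let $F^\tau$ be any quantization of BCOV theory on $E$ satisfying the dilaton equation. For $g\ge0$, $n\ge1$ and $k_1,\dots,k_n\ge0$, put*
$$\mathcal F(\tau)=F^\tau_g[\infty](t^{k_1}\check\omega,\dots,t^{k_n}\check\omega).$$

1. *$\mathcal F$ is an almost holomorphic modular form of weight $2g-2+2n$. That is, it transforms with this weight under $SL_2(\mathbb Z)$, and it is a finite sum $\sum_r f_r(\tau)Y^r$ in which each $f_r$ is a convergent power series in $q$.*
2. *Its holomorphic limit $f_0=\lim_{\bar\tau\to\infty}\mathcal F$ is the connected stationary Gromov–Witten series of an elliptic curve:*
$$f_0=\sum_{d\ge0}q^d\,\langle\tau_{k_1}(\mathrm{pt})\cdots\tau_{k_n}(\mathrm{pt})\rangle_{g,d}.$$

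This is the main theorem of [L1] (Theorem 1.2 there). As in [L1], the existence of a quantization is a premise, supplied by the work of Costello and Li [CL, CL2]; see also [L3]. We do not use its uniqueness, and we assume no regularity of $F^\tau$ in $\tau$.

### Previous proofs

Li's first proof [L1] uses obstruction theory to represent the quantization by a translation-invariant, scale-invariant action with only holomorphic derivatives. It takes three analytic results from the companion paper [L2]:

- the heat-kernel graph integrals of such an action converge when the cutoff is removed;
- the quantum correction to the BV bracket converges and is local;
- the limiting graph integrals are almost holomorphic modular forms.

It then localizes the insertions on $A$-cycles and identifies the vertices by a commutativity property.

Li's second proof [L3] constructs the quantum action explicitly. It rests on an ultraviolet finiteness theorem, a modularity theorem, and an equivalence between the renormalized quantum master equation and a Maurer–Cartan equation for vertex operators.

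These are the two proofs we know of. In related work, Costello and Li [CL] prove the modular transformation law. Li and Zhou [LZ] give a geometric regularization of the graph integrals, and state its agreement with heat-kernel regularization as an expectation. Li and Wang [LW] announce an explicit quantization on all Calabi–Yau manifolds, and refer to [L3] for mirror symmetry of the elliptic curve.

### What is new

The proof below never constructs or normalizes the quantum action, and it never integrates a propagator across the diagonal. Three arguments replace that work.

1. **Interpolation (§6).** The insertions can be localized on parallel geodesics of any rational slope. These values determine the correlator itself, and not only its holomorphic limit. Modularity follows because the set of all slopes does not depend on a basis of $\Lambda$.
2. **Currents from the axioms (§3).** In any quantization, one insertion is the integral of a conserved local current, and disjoint insertions obey Wick's rule.
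3. **Normalization by the dilaton equation (§5.2).** The same interpolation, applied to two- and three-point functions, fixes the constants that commutativity leaves open.

From [L1] we keep the use of disjoint cycles, bosonization, and commutation with the cubic Hamiltonian, including the filtration argument in Proposition 4. The free-boson description goes back to Dijkgraaf [Di]. Lemma 1 is an elementary case of the factorization principle of [CG]. No lemma of [L1], [L2] or [L3] is used. Neither are the string equation, the Virasoro constraints, or the Bloch–Okounkov quasimodularity theorem [BO].

### Two quoted results

Apart from textbook facts, we use two results, both of which are also inputs to [L1]. Put $x=2\pi iz$ and $\varsigma(x)=e^{x/2}-e^{-x/2}$. For a partition $\nu$, let $\mathbf e_\nu(\zeta)$ be the Laurent expansion at $\zeta=0$ of $\sum_{i\ge1}e^{\zeta(\nu_i-i+1/2)}$.

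**(GW)** [OP, (0.25)]. The disconnected stationary invariants of an elliptic curve are
$$\Big\langle\prod_i\tau_{k_i}(\mathrm{pt})\Big\rangle^\bullet_d=\sum_{|\nu|=d}\ \prod_i\,[\zeta^{k_i+1}]\,\mathbf e_\nu(\zeta).$$

On $\mathbb C[p_1,p_2,\dots]$ put $\alpha_{-m}=p_m$ and $\alpha_m=m\,\partial/\partial p_m$ for $m>0$. Let $\alpha_0=\sigma$ be a scalar parameter, and let $N=\sum_{m>0}\alpha_{-m}\alpha_m$. For a polynomial functional $H$ of $\phi=\sum_m\alpha_me^{-mx}$, the operator $:\!H\!:$ is obtained by placing the $\alpha_m$ with $m>0$ on the right. We call $H$ the *symbol* of this operator. The operator determines its symbol.

**(BF)** (The boson–fermion correspondence; in this form see [R] and [Du, §1.2].) The operator
$$\frac{\zeta}{\varsigma(\zeta)}:\!\int_0^1\exp\Big(\int_{x-\zeta/2}^{x+\zeta/2}\phi\,dx\Big)dz\!:$$
acts on the Schur function of $\nu$ by the scalar $\zeta e^{\sigma\zeta}\mathbf e_\nu(\zeta)$.

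## 2. The setting

The fields are the elements of $\mathrm{PV}^{*,*}[[t]]$, where $\mathrm{PV}^{i,j}=\Omega^{0,j}(E,\wedge^iT_E)$. The differential is $Q=\bar\partial-t\partial$.

**The propagator.** It is the following function of the difference of two points, regarded as an element of $\mathrm{PV}^{0,0}\hat\otimes\mathrm{PV}^{0,0}$:
$$P_\epsilon^L(z)=\int_\epsilon^L\frac{du}{u}\ \partial_x^2\sum_{\lambda\in\Lambda}e^{-|z-\lambda|^2/4u}.$$
As in [L1, §3.1], the constant factor in the trace $\operatorname{Tr}$ is fixed so that the propagator has this normalization.

The function $P_\epsilon^L$ is smooth for $0<\epsilon<L\le\infty$. As $L\to0$, each derivative of $P_L^1$ grows at most like a power of $1/L$. On compact subsets of $E\setminus\{0\}$, each derivative of $P_0^L$ is $O(e^{-c/L})$ for some $c>0$.

Away from $0$, the function $P=P_0^\infty$ equals $\partial_x^2G$, where $G\sim-\log|z|^2$ is the Green function of $E$. This definition makes sense for any lattice, and $P_{c\Lambda}(cz)=c^{-2}P_\Lambda(z)$. Up to a constant,
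$$G=-\log\Big|\varsigma(x)\prod_{m\ge1}(1-q^me^x)(1-q^me^{-x})\Big|^2+\frac{2\pi(\operatorname{Im}z)^2}{y}.$$
Hence
$$P=Y+\sum_{m\in\mathbb Z}\varsigma(x+2\pi im\tau)^{-2}.\tag{2.1}$$
For $|\operatorname{Im}z|<y$ this reads
$$P=\varsigma(x)^{-2}+C,\qquad C=Y+\sum_{m\ge1}\frac{mq^m}{1-q^m}(e^{mx}+e^{-mx}).\tag{2.2}$$

For a symmetric kernel $K$, the operator $\partial_K$ contracts one unordered pair of inputs of a functional with $K$. On a product, $\partial_K^{ij}$ denotes the part that joins factor $i$ to factor $j$. The Leibniz rule gives
$$e^{\partial_K}\prod_iX_i=\exp\Big(\sum_{i<j}\partial_K^{ij}\Big)\prod_ie^{\partial_K}X_i.\tag{2.3}$$

**The axioms.** A quantization is a family $F[L]=\sum_g\hbar^gF_g[L]$ of formal functionals with continuous Taylor coefficients $F_g[L](\psi_1,\dots,\psi_m)$. We use only the following parts of the definition in [CL, L1].

- **Flow.** $e^{F[L]/\hbar}=\exp(\hbar\partial_{P_\epsilon^L})\,e^{F[\epsilon]/\hbar}$. The case $L=\infty$ defines $F[\infty]$.
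- **Locality.** $F[L]$ has a small-$L$ asymptotic expansion in local functionals [C]. In particular, $F_g[L](\psi_1,\dots,\psi_m)\to0$ as $L\to0$ if the supports of the $\psi_i$ have no common point.
- **Master equation.** At $L=\infty$ it reads $QF[\infty]=0$.
- **Classical limit.** $F_0$ is at least cubic, and as $L\to0$,
$$F_0[L](t^{k_1}\mu_1,\dots,t^{k_m}\mu_m)\to\binom{m-3}{k_1,\dots,k_m}\operatorname{Tr}(\mu_1\cdots\mu_m).$$
- **Hodge weight.** Give $t^k\mathrm{PV}^{i,*}$ Hodge weight $k+i-1$. Then $F_g[L]$ vanishes unless its inputs have total Hodge weight $2g-2$.
- **Dilaton equation.** At $L=\infty$ and for $Q$-closed $\psi_i$, it reads
$$F_g[\infty](t\cdot1,\psi_1,\dots,\psi_m)=(2g-2+m)\,F_g[\infty](\psi_1,\dots,\psi_m).$$

**Fields as forms.** The fields of Hodge weight $-1$ form the complex $\mathcal E_0=(\Omega^{0,*}(E),\bar\partial)$. Those of Hodge weight $k\ge0$ form the complex $t^k\mathrm{PV}^{1,*}\oplus t^{k+1}\mathrm{PV}^{0,*}$. The map
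$$t^k\mu+t^{k+1}\mu'\mapsto c\,(\mu-\mu')\vee dz$$
identifies the latter with the de Rham complex of $E$. Write $a^{(k)}$ for the field corresponding to a form $a$. We choose the constant $c\neq0$ so that $\operatorname{Tr}(fa^{(0)})=\int_Ef\,dz\wedge a$ for functions $f$ and $(0,1)$-forms $a$. Then
$$t^k\check\omega=\omega^{(k)}\quad\text{with}\quad\omega=\frac{i}{2y}\,d\bar z,$$
and $t\cdot1=\xi^{(0)}$, where $\xi$ is a nonzero multiple of $dz$.

**Geodesics.** Let $\lambda\in\Lambda$ be primitive, and complete it to a positively oriented basis $(\lambda,\lambda')$. Write $z=r\lambda+\eta\lambda'$ with $r,\eta$ real. The level sets of $\eta$ are parallel closed geodesics, and
$$h_\lambda:=d\eta=\lambda\omega+\bar\lambda\bar\omega,\qquad\int_Edz\wedge h_\lambda=\lambda,\qquad\int_Ed\bar z\wedge h_\lambda=\bar\lambda .$$
A *$\lambda$-band* is a form $\rho(\eta)\,d\eta$, where $\rho$ is a bump function of integral $1$ supported in a subinterval of $(0,1)$. It is cohomologous to $h_\lambda$.

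We will use the following fact twice. A homogeneous polynomial of degree $n$ on $H^1(E,\mathbb C)\cong\mathbb C^2$ is determined by its values at the $n+1$ classes
$$h_{1+r\tau}=h_1+rh_\tau,\qquad r=0,\dots,n.\tag{2.4}$$

## 3. Insertions with disjoint supports

For $n\ge1$ and fields $b_i$ of Hodge weights $k_i\ge0$, define a functional on $\mathcal E_0$ by
$$W_L(b_1,\dots,b_n)=\sum_g\partial_{b_1}\cdots\partial_{b_n}F_g[L]\Big|_{\mathcal E_0},\qquad W=W_\infty .$$
Its genus $g$ term is homogeneous of degree $\sum k_i+2-2g$, so it is a polynomial. Let $Z_L(b_1,\dots,b_n)$ be the sum, over set partitions of $\{1,\dots,n\}$, of the product of the $W_L$ of the blocks, with Koszul signs.

By the Hodge weight axiom, $F[L]$ is constant on $\mathcal E_0$. Differentiate the flow equation in the directions $b_i$, restrict to $\mathcal E_0$, and set $\hbar=1$. This shows that $X_L=Z_L(b_1,\dots,b_n)$ satisfies
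$$X_L=\exp(\partial_{P_\epsilon^L})X_\epsilon.\tag{3.1}$$
The top-degree part of a polynomial solution of (3.1) is independent of $L$. Therefore:

$(*)$ *A polynomial solution of (3.1) whose Taylor coefficients tend pointwise to $0$ as $L\to0$ is zero.*

**Lemma 1.**

(a) *If the support of $\psi\in\mathcal E_0$ is disjoint from those of all the $b_i$, then $\partial_\psi W_L(b_1,\dots,b_n)=0$.*

(b) *If the $b_i$ are even and have pairwise disjoint supports, then*
$$Z_L(b_1,\dots,b_n)=\exp\Big(\sum_{i<j}\partial^{ij}_{P_0^L}\Big)\prod_iW_L(b_i).$$
*Equivalently, $W_L(b_1,\dots,b_n)$ is the sum of the connected graphs on the right.*

*Proof.* We use induction on $n$ in both parts.

(a) By induction, $\partial_\psi W_L(b_1,\dots,b_n)=\partial_\psi Z_L(b_1,\dots,b_n)$. The right side solves (3.1), and the left side tends to $0$ by locality. Apply $(*)$.

(b) The case $n=1$ is trivial, so let $n\ge2$. By (a), the right side involves $P_0^L$ only away from the diagonal, so it is well defined. By (2.3) it solves (3.1).

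By induction, the difference of the two sides is $W_L(b_1,\dots,b_n)$ minus the sum of the connected graphs. The first term tends to $0$ by locality. Each connected graph has at least one edge, and an edge is $O(e^{-c/L})$ with all its derivatives. The vertices $W_L(b_i)=\exp(-\partial_{P_L^1})W_1(b_i)$ are distributions of bounded order, whose norms grow at most like a power of $1/L$. So the graphs also tend to $0$, and $(*)$ applies. ∎

Let $\phi\in C^\infty(E)$, let $f$ be a function, and let $b_2,\dots,b_n$ be $Q$-closed. The master equation gives
$$W((df)^{(k)},b_2,\dots,b_n)(\phi)=\pm\,\partial_{\bar\partial\phi}W(f^{(k)},b_2,\dots,b_n)(\phi).$$
If $\phi$ is holomorphic near the supports of $f,b_2,\dots,b_n$, Lemma 1(a) therefore yields
$$W((df)^{(k)},b_2,\dots,b_n)(\phi)=0.\tag{3.2}$$
By Lemma 1(a) again, $\phi$ need only be defined near these supports.

Let $V=\mathbb C[u_0,u_1,\dots]$, with total derivative $D=\sum_r u_{r+1}\partial/\partial u_r$. For $v\in V$, let $v(\phi)$ be the result of substituting $u_r=\partial_x^r\phi$. Each $u_r$ has *degree* $1$ and *weight* $r+1$. We say that $v$ has *type $k$* if
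$$v=\frac{u_0^{k+2}}{(k+2)!}+(\text{terms of degrees }k,\ k-2,\ k-4,\dots).$$

**Lemma 2.** *For each $k\ge0$ there are $\tilde\jmath_k\in V$ of type $k$ and $\beta_k\in\mathbb C$ with the following property. For every primitive $\lambda$, every $\lambda$-band $a$, and every $\phi$ holomorphic on an annulus $\{\eta_0<\eta<\eta_1\}$ containing the support of $a$,*
$$W(a^{(k)})(\phi)=\oint_\lambda\tilde\jmath_k(\phi)\,dz+\beta_k\bar\lambda .$$

*Proof.* Let $a$ first be any $1$-form. By Lemma 1(a), the Schwartz kernel of each homogeneous part of $W(a^{(k)})(\phi)$ is supported on the small diagonal. The structure theorem for distributions supported on a subspace [H, Theorem 2.3.5] gives
$$W(a^{(k)})(\phi)=\int_EJ(\phi)\wedge a,$$
where $J(\phi)$ is a polynomial in the derivatives of $\phi$ whose coefficients are distributional $1$-forms on $E$.

The terms of $J$ have degrees $k+2-2g$. The top-degree part of $W_L$ is independent of $L$, so the classical limit shows that the top term of $J$ is $\phi^{k+2}dz/(k+2)!$. By (3.2), $J(\phi)$ is closed wherever $\phi$ is holomorphic.

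Let $J^{\rm av}$ be the average of the translates of $J$. It is obtained by replacing each coefficient by its mean, and it too is closed on holomorphic $\phi$. For such $\phi$,
$$J^{\rm av}(\phi)=\tilde\jmath_k(\phi)\,dz+\beta_k(\phi)\,d\bar z\qquad\text{with }\tilde\jmath_k,\beta_k\in V.$$
Closedness says $D\beta_k=0$, so $\beta_k$ is a constant.

It remains to show that the closed current $(J-J^{\rm av})(\phi)$ has period zero along $\lambda$. Lift it to the cylinder $\mathbb C/\mathbb Z\lambda$. By polarization and Laurent expansion, it suffices to treat inputs $e^{2\pi i\ell_1z/\lambda},\dots,e^{2\pi i\ell_mz/\lambda}$ with $\ell_i\in\mathbb Z$. The current is then $e^{2\pi i\ell z/\lambda}\gamma$, where $\ell=\sum\ell_i$ and $\gamma$ is $\Lambda$-periodic with mean zero.

If $\ell=0$, then $\gamma$ is a closed current of mean zero on $E$, so it is exact. If $\ell\ne0$, translation by $\lambda'$ preserves the period and also multiplies it by $e^{2\pi i\ell\lambda'/\lambda}\neq1$. In both cases the period is zero. ∎

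## 4. Cycle integrals and traces

An even function $K(x)$, holomorphic near $0$, acts on $V$ by
$$\partial_K=\tfrac12\sum_{r,r'}(-1)^{r'}K^{(r+r')}(0)\,\frac{\partial^2}{\partial u_r\,\partial u_{r'}}.$$
This operator commutes with $D$. Put
$$R=P-x^{-2},\qquad R_0=\varsigma(x)^{-2}-x^{-2},\qquad j_k=e^{-\partial_R}\tilde\jmath_k .$$
Then $R=R_0+C$, and $j_k$ has type $k$.

For $v_1,\dots,v_n\in V$ and $\phi$ holomorphic on $\{0<\eta<1\}$, define
$$I_\lambda(v_1,\dots,v_n)(\phi)=\oint_\lambda\!\cdots\oint_\lambda\exp\Big(\sum_{i<j}\partial_P^{ij}\Big)\prod_i(e^{\partial_R}v_i)(\phi)(z_i)\,dz_i .$$
Here $z_i$ runs over the geodesic $\eta=i/(n+1)$. By Cauchy's theorem, any increasing sequence of heights in $(0,1)$ gives the same result. Let $I^c_\lambda$ be the sum of the connected graphs in $I_\lambda$. Both are integrals of smooth functions, and both vanish if some $v_i$ lies in $DV$.

By Lemmas 1 and 2, disjoint $\lambda$-bands $a_1,\dots,a_n$ at increasing heights satisfy
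$$W(a_1^{(k_1)},\dots,a_n^{(k_n)})(\phi)=I^c_\lambda(j_{k_1},\dots,j_{k_n})(\phi)+\delta_{n,1}\,\beta_{k_1}\bar\lambda.\tag{4.1}$$
If $\phi$ is a constant $s\in\mathbb C$, then (3.2) lets us replace every $a_i$ by $h_\lambda$.

The definition of $I^c_\lambda$ makes sense for any lattice. If $v_i$ has weight $d_i$, the scaling rule for $P$ gives
$$I^c_{c\lambda}(v_1,\dots,v_n)(s/c)\Big|_{c\Lambda}=c^{\,n-\sum d_i}\ I^c_\lambda(v_1,\dots,v_n)(s)\Big|_\Lambda\qquad(c\in\mathbb C^*).\tag{4.2}$$

For $\lambda=1$ these integrals are traces. Define
$$\hat v=\ :\!\int_0^1(e^{\partial_{R_0}}v)(\phi)\,dz\!:\ .$$

**Lemma 3.** *We have $I_1(v_1,\dots,v_n)=e^{\partial_C}(\text{symbol of }\hat v_1\cdots\hat v_n)$. For a constant $s$,*
$$I_1(v_1,\dots,v_n)(s)=\exp\Big(\frac Y2\partial_\sigma^2\Big)\frac{\operatorname{tr}(q^N\hat v_1\cdots\hat v_n)}{\operatorname{tr}q^N}\bigg|_{\sigma=s}.\tag{4.3}$$

*Proof.* By Wick's theorem, the symbol of the product is obtained by joining factors $i<j$ with the kernel
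$$\sum_{m>0}me^{-m(x_i-x_j)}=\varsigma(x_i-x_j)^{-2}\qquad(\operatorname{Im}z_i<\operatorname{Im}z_j).$$
By (2.3), applying $e^{\partial_C}$ turns $\varsigma^{-2}$ into $P$ and $R_0$ into $R$. This proves the first claim.

In terms of modes, (2.2) says
$$\partial_C=\frac Y2\partial_\sigma^2+\sum_{m\ge1}\frac{mq^m}{1-q^m}\,\partial_{\alpha_m}\partial_{\alpha_{-m}}.$$
The normalized trace factors over the variables $p_m$. On $\mathbb C[p_m]$, the normalized trace of $\alpha_{-m}^a\alpha_m^b$ is
$$\delta_{ab}\,(1-q^m)\sum_{l\ge0}q^{ml}\,m^a\,l(l-1)\cdots(l-a+1)=\delta_{ab}\,a!\Big(\frac{mq^m}{1-q^m}\Big)^a .$$
So the two sides of (4.3) agree on each monomial of the symbol. The sums converge absolutely, because the coefficients of the symbol grow polynomially in the mode numbers. ∎

Define $w_k\in V$ for $k\ge-2$ by
$$\sum_{k\ge-2}w_k(\phi)\,\zeta^{k+2}=\exp\int_{x-\zeta/2}^{x+\zeta/2}\phi\,dx=\exp\Big(\zeta u_0+\frac{\zeta^3u_2}{24}+\cdots\Big).$$
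Only the $u_r$ with $r$ even occur. So $w_k$ has weight $k+2$ and type $k$.

The operator $e^{\partial_{R_0}}$ multiplies this exponential of a linear form by
$$\exp\Big(\frac12\int_0^\zeta\!\!\int_0^\zeta R_0(x-x')\,dx\,dx'\Big)=\frac{\zeta}{\varsigma(\zeta)},$$
since $R_0=-\partial_x^2\log(\varsigma(x)/x)$. By (BF), $\hat w_k$ therefore acts on the Schur function of $\nu$ by the scalar
$$[\zeta^{k+1}]\;e^{\sigma\zeta}\mathbf e_\nu(\zeta).\tag{4.4}$$
In particular the $\hat w_k$ commute, and
$$\hat w_{-1}=\sigma,\qquad\hat w_0=N+\tfrac12\sigma^2-\tfrac1{24}.$$

## 5. Identifying the currents

We now show that $j_k\equiv w_k$ and $\beta_k=0$. Here $\equiv$ denotes equality modulo $DV$.

### 5.1. Commutativity

**Proposition 4.** *For each $k\ge0$ there are constants $c_i$ such that*
$$j_k\equiv w_k+\sum_{-2\le i\le k-2}c_iw_i .$$

*Proof.* Take $\lambda=1$ and three disjoint bands $a_-,a,a_+$ at increasing heights. Then $a_+-a_-=df$, with $f$ compactly supported in $\{0<\eta<1\}$. By (3.2),
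$$W(a_-^{(1)},a^{(k)})(\phi)=W(a^{(k)},a_+^{(1)})(\phi)$$
for $\phi$ holomorphic on this annulus. By (4.1), $I_1(j_1,j_k)=I_1(j_k,j_1)$. Since $e^{\partial_C}$ is invertible, Lemma 3 gives $[\hat\jmath_1,\hat\jmath_k]=0$.

Both $j_1$ and $w_1$ have type $1$, so $\hat\jmath_1-\hat w_1$ is a multiple of $\sigma$. Hence $[\hat w_1,\hat\jmath_k]=0$.

*Claim: if $[\hat w_1,\hat v]=0$ and the top-degree part $v_m$ of $v$ has degree $m$, then $v_m\equiv cu_0^m$ for some constant $c$.*

The proposition follows from the claim. Start with $v=j_k-w_k$, which has degree at most $k$. Lower the degree repeatedly by subtracting a multiple of $w_{m-2}$ and a total derivative.

To prove the claim we may assume $m\ge1$. Let $X=\sum_r(-D)^r\,\partial v_m/\partial u_r$ be the variational derivative of $v_m$. The part of degree $m+1$ in the symbol of the commutator comes from a single contraction with $\int\phi^3/6$. Thus
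$$\int_0^1X(\phi)\,\phi\,\partial_x\phi\,dz=0$$
for every trigonometric polynomial $\phi$. Take the variational derivative of this identity. The linearization of $X$ is a Hessian, so it is symmetric, and we obtain
$$\sum_r\big(D^r(u_0u_1)-u_0u_{r+1}\big)\frac{\partial X}{\partial u_r}=0.$$
The coefficient in brackets is $0$ for $r=0$ and $u_1^2$ for $r=1$. For $r\ge2$ it is $(r+1)u_1u_r$ plus a polynomial in $u_2,\dots,u_{r-1}$. So the part of $X$ of highest degree in $u_1$ is killed by
$$u_1\frac{\partial}{\partial u_1}+\sum_{r\ge2}(r+1)\,u_r\frac{\partial}{\partial u_r}.$$
This operator is diagonal on monomials, and its kernel is $\mathbb C[u_0]$. Hence the highest degree in $u_1$ is zero and $X\in\mathbb C[u_0]$. Euler's identity and integration by parts give $mv_m\equiv u_0X$, which proves the claim. ∎

### 5.2. The dilaton equation

We first record the familiar fact that inserting the stress tensor $w_0$ varies the lattice. Write
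$$\langle v\rangle_{\Lambda,s}=(e^{\partial_R}v)(s),$$
so that $I_\lambda(v)(s)=\lambda\langle v\rangle_{\Lambda,s}$. We drop the subscripts when they are $\Lambda,s$.

A class $\theta\in H^1(E,\mathbb C)=\operatorname{Hom}(\Lambda,\mathbb C)$ near $dz$ has a period lattice $\theta(\Lambda)$. Put
$$f_v(\theta)=\langle v\rangle_{\theta(\Lambda),\,s(\theta)},\qquad s(\theta)=s\,\frac{\operatorname{area}(\mathbb C/\Lambda)}{\operatorname{area}(\mathbb C/\theta(\Lambda))}.$$
Let $\nabla_h$ be the holomorphic (Wirtinger) derivative in $\theta$ in the constant direction $h$. All derivatives below are evaluated at $\theta=dz$. Let $\Delta$ be the operator on $V$ that multiplies each monomial by its weight.

**Lemma 5.** *For $v\in V$ and $n\ge0$,*
$$I^c_\lambda(\underbrace{w_0,\dots,w_0}_{n},v)(s)=\lambda\Big(\frac{\nabla_{h_\lambda}}{2\pi i}\Big)^nf_v,\qquad(-\nabla_{dz})^nf_v=\big\langle\Delta(\Delta+1)\cdots(\Delta+n-1)\,v\big\rangle .$$

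*Proof.* We may assume that $v$ has weight $d$. The operator $\nabla_{h_\lambda}$ differentiates in the period $\theta(\lambda')$ with $\theta(\lambda)$ fixed. So under the rescaling in (4.2), both sides of the first identity are multiplied by $c^{1-n-d}$. We may therefore assume $(\lambda,\lambda')=(1,\tau)$.

Write the operator $\exp(\frac Y2\partial_\sigma^2)$ in (4.3) as a Gaussian integral. Using $e^{-\sigma^2/2Y}=e^{\pi i(\tau-\bar\tau)\sigma^2}$ and the formula for $\hat w_0$, we get
$$I_1(v_1,\dots,v_n)(s)=\frac{\int_{\mathbb R}\operatorname{tr}(e^{2\pi i\tau\hat w_0}\,\hat v_1\cdots\hat v_n)\,dm}{\int_{\mathbb R}\operatorname{tr}(e^{2\pi i\tau\hat w_0})\,dm},\qquad dm=e^{-\pi i\bar\tau\sigma^2+4\pi sy\sigma}\,d\sigma .$$
Now $\nabla_{h_1}$ is $\partial_\tau$ with $\bar\tau$ and $sy$ fixed, so it does not change $dm$. Applying $(\partial_\tau/2\pi i)^n$ to this expression for $I_1(v)(s)$ gives the joint cumulant of $n$ copies of $\hat w_0$ and $\hat v$. That cumulant is $I_1^c(w_0,\dots,w_0,v)(s)$.

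For the second identity, scaling gives $f_v(c\,dz)=c^{-d}\langle v\rangle_{\Lambda,\,s/\bar c}$. Apply $(-\partial_c)^n$ at $c=1$. ∎

**Proposition 6.** *For all $k\ge0$, we have $j_k\equiv w_k$ and $\beta_k=0$.*

*Proof.* For $h,h'\in H^1(E,\mathbb C)$ put
$$M_n(h;h')=W(\underbrace{h^{(0)},\dots,h^{(0)}}_{n},h'^{(k)})(s),\qquad A_n=M_n(\omega;\omega),\qquad B_n=M_n(\omega;\xi).$$
We compute $M_n(h;h)$ at $h=\omega+\epsilon\xi$ in two ways.

*First computation.* By (4.1) and Lemma 5, the identity
$$M_n(h;h)=\Big(\int_Edz\wedge h\Big)\Big(\frac{\nabla_h}{2\pi i}\Big)^nf_{j_k}+\delta_{n,0}\,\beta_k\int_Ed\bar z\wedge h$$
holds at every $h=h_\lambda$. (The difference $j_0-w_0$ is a constant, so it does not contribute to connected graphs with two or more vertices.) Both sides are homogeneous polynomials of degree $n+1$ in $h$. By (2.4), the identity holds for all $h$.

In particular $A_0=\langle j_k\rangle$, and $B_0$ is a nonzero multiple of $\beta_k$. Write $\xi=-2\pi i\kappa\,dz$, where $\kappa$ does not depend on $k$. For $n\ge1$ and $h=\omega+\epsilon\xi$, the polynomial $M_n(h;h)$ has degree at most $n$ in $\epsilon$, and Lemma 5 gives
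$$[\epsilon^n]\,M_n(h;h)=\kappa^n\big\langle\Delta(\Delta+1)\cdots(\Delta+n-1)\,j_k\big\rangle.$$

*Second computation.* A genus $g$ term of $M_{n-1}$ with $m$ inputs equal to $s$ has $n+m$ inputs in all, and it satisfies $2g-2=k-m$. Its dilaton factor is therefore $k+n$. So
$$\partial_\epsilon M_n(\omega+\epsilon\xi;h')=n(k+n)\,M_{n-1}(\omega+\epsilon\xi;h').$$
Integrating in $\epsilon$ and then setting $h'=h$ gives
$$\begin{aligned}M_1(h;h)&=(A_1+\epsilon B_1)+\epsilon(k+1)(A_0+\epsilon B_0),\\ M_2(h;h)&=(A_2+\epsilon B_2)+2\epsilon(k+2)(A_1+\epsilon B_1)+\epsilon^2(k+1)(k+2)(A_0+\epsilon B_0).\end{aligned}$$

*Comparison.* The coefficient of $\epsilon^2$ in $M_1$ must vanish. So $B_0=0$, and hence $\beta_k=0$. The coefficients of $\epsilon$ in $M_1$ and of $\epsilon^2$ in $M_2$ give
$$\begin{aligned}B_1+(k+1)\langle j_k\rangle&=\kappa\,\langle\Delta j_k\rangle,\\ 2(k+2)B_1+(k+1)(k+2)\langle j_k\rangle&=\kappa^2\langle\Delta(\Delta+1)j_k\rangle .\end{aligned}$$
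For $k=0$, symmetry and the dilaton equation give $B_1=M_1(\xi;\omega)=A_0$. The first equation becomes $2\langle j_0\rangle=\kappa\langle\Delta j_0\rangle$, and its coefficient of $s^2$ shows that $\kappa=1$.

For general $k$, eliminating $B_1$ now gives
$$\big\langle(\Delta-k-1)(\Delta-k-2)\,j_k\big\rangle=0.$$
The operator $\Delta$ preserves $DV$, and $\langle DV\rangle=0$. So Proposition 4 turns this into
$$\sum_{-2\le i\le k-2}(k-i-1)(k-i)\,c_i\,\langle w_i\rangle=0 .$$
Each $\langle w_i\rangle$ is a polynomial in $s$ of degree exactly $i+2$. Hence all the $c_i$ vanish. ∎

## 6. Proof of the theorem

If $\sum k_i\ne2g-2$, then $\mathcal F$ vanishes by Hodge weight and the Gromov–Witten invariants vanish by dimension. So assume $\sum k_i=2g-2$, and put $d=\sum(k_i+2)=2g-2+2n$.

Consider the homogeneous polynomial of degree $n$ on $H^1(E,\mathbb C)$ given by
$$\Phi_\tau(h)=F_g^\tau[\infty](h^{(k_1)},\dots,h^{(k_n)})=W(h^{(k_1)},\dots,h^{(k_n)})(0).$$
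Then $\mathcal F(\tau)=\Phi_\tau(\omega)$. By (4.1) and Proposition 6, for every primitive $\lambda\in\Lambda$,
$$\boxed{\ \Phi_\tau(\lambda\omega+\bar\lambda\bar\omega)=I^c_\lambda(w_{k_1},\dots,w_{k_n})(0).\ }\tag{6.1}$$
Denote the right side by $\mathcal I_\lambda(\Lambda)$. It depends only on the lattice and on $\lambda$.

**Modularity.** By (6.1) and (2.4), the function $\lambda\mapsto\mathcal I_\lambda(\Lambda)$ is the restriction of a unique homogeneous polynomial of degree $n$ in $(\lambda,\bar\lambda)$. Its coefficient of $\lambda^n$ is $\mathcal F(\tau)$.

Let $\tau'=(a_1\tau+a_2)/(a_3\tau+a_4)$ be an $SL_2(\mathbb Z)$-transform of $\tau$. Its lattice is $c\Lambda$, where $c=(a_3\tau+a_4)^{-1}$. By (4.2),
$$\mathcal I_{c\lambda}(c\Lambda)=c^{\,n-d}\,\mathcal I_\lambda(\Lambda).$$
Comparing coefficients of $\lambda^n$ gives $\mathcal F(\tau')=(a_3\tau+a_4)^d\,\mathcal F(\tau)$.

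**Polynomiality in $Y$.** For $0\le r\le n$, parametrize the geodesics in $\mathcal I_{1+r\tau}$ by
$$z_j=t_j(1+r\tau)+\frac{j\tau}{n+1},\qquad0\le t_j\le1.$$
These points depend holomorphically on $\tau$. By (2.1), $\mathcal I_{1+r\tau}$ is therefore a polynomial in $Y$ with coefficients holomorphic in $\tau$.

By Lagrange interpolation at the classes (2.4), the coefficients of the binary form $(X_1,X_2)\mapsto\Phi_\tau(X_1h_1+X_2h_\tau)$ are fixed rational linear combinations of the $\mathcal I_{1+r\tau}$. The coefficient of $X_1^n$ is $\mathcal I_1$. Now substitute
$$\omega=(1+2\pi i\tau Y)\,h_1-2\pi iY\,h_\tau.\tag{6.2}$$
This gives $\mathcal F=\sum_rf_r(\tau)Y^r$ with holomorphic $f_r$. It also shows that $f_0$ is the coefficient of $Y^0$ in $\mathcal I_1$.

**The cusp.** Let $|\operatorname{Re}\tau|\le1$ and $y\ge1$. The geodesics above have length $O(y)$. Their mutual distances are at least $y/((n+1)|1+r\tau|)$, which is bounded below. By (2.1), each derivative of $P-Y$ is uniformly bounded at such distances from $\Lambda$, and so is each Taylor coefficient of $R-Y$. Hence every $f_r$ grows at most polynomially in $y$.

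An expansion in powers of $Y$ with holomorphic coefficients is unique. So $\mathcal F(\tau+1)=\mathcal F(\tau)$ implies $f_r(\tau+1)=f_r(\tau)$. A periodic holomorphic function of polynomial growth is a power series in $q$. This proves part (1).

The growth condition in the form used in [L1] also follows. The function $\mathcal F$ is bounded on the standard fundamental domain, so modularity gives $\mathcal F=O(1+y^{-d})$ everywhere.

**The holomorphic limit.** By (4.3) and (4.4), the coefficient of $Y^0$ in $I_1(w_{k_1},\dots,w_{k_n})(0)$ is
$$\frac{\sum_\nu q^{|\nu|}\prod_i[\zeta^{k_i+1}]\,\mathbf e_\nu(\zeta)}{\sum_\nu q^{|\nu|}} .$$
This holds for every list of indices $k_i$. By (GW), it is the disconnected Gromov–Witten series divided by the contribution of the components without marked points.

For graphs and for Gromov–Witten invariants alike, the connected series are obtained from these by inverting the sum over set partitions of $\{1,\dots,n\}$. So the coefficient of $Y^0$ in $\mathcal I_1$, which is $f_0$, is the connected Gromov–Witten series. This proves part (2). ∎

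**Example.** Take $g=1$, $n=2$ and $k_1=k_2=0$. At $s=0$, formula (2.2) gives $\langle w_0\rangle=-E_2^*/24$, where $E_2^*=E_2-12Y$. Lemma 5 and $\omega=h_1-\bar\omega$ then give
$$\mathcal F=\Big(\frac{\partial_\tau}{2\pi i}-2Y\Big)\Big(-\frac{E_2^*}{24}\Big)=\frac{E_4-(E_2^*)^2}{288}.$$
Its holomorphic limit is $\sum_{m\ge1}m\,\sigma_1(m)\,q^m$, where $\sigma_1(m)$ is the sum of the divisors of $m$. This agrees with the divisor equation.
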